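\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{mthm}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}

\title{Enumeration of singular curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

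\begin{document}
\maketitle

\begin{abstract}
We show that the number of plane curves of large degree with prescribed singularities depends on the characteristic of the ground field, even when solutions are counted with multiplicity. For every prime $p\geq5$, curves with sufficiently many nodes and cusps are fewer in characteristic $p$ than the universal polynomials over $\C$ predict. The same holds for curves with one $A_k$ singularity, for infinitely many $k$, and for nodal hypersurfaces in $\PP^{2p-2}$. For ordinary multiple points it holds for every $p$, already in codimension $O(\log^2p)$. The proof turns a sufficiently rigid curve that does not lift to characteristic zero into an extra component of the closure of an equisingular stratum.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem of counting plane curves with given singularities goes back to the nineteenth century. Basu and Mukherjee \cite{BM1,BM2} solve it for curves with nodes and one further singular point, in total codimension at most $8$, by determining the closure of each stratum and the contribution of its boundary. Over $\C$, every such count is given in large degree by a universal polynomial. This was conjectured for nodes by G\"ottsche \cite{Go} and proved in \cite{Tz,KST}. It was extended to all singularities by Li and Tzeng \cite{LT} and, in all dimensions, by Rennemo \cite{Re}.

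Among the open problems in his survey \cite{Kl}, Kleiman lists higher singularities, and asks when G\"ottsche's conjectures hold in positive characteristic. Taken together, these problems lead to the following question.

\begin{que}\label{q1}
Fix some singularity types, for instance the node and the cusp. Do the universal polynomials count curves of large degree with these singularities in all large characteristics, at least with multiplicities?
\end{que}

Behind it lies a question about collisions of singular points.

\begin{que}\label{q2}
Does the closure of an equisingular stratum reduce modulo $p$ to the closure of the same stratum in characteristic $p$?
\end{que}

In large degree the strata themselves are smooth, irreducible and of the expected dimension, so one might expect positive answers. We prove that both answers are negative. Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$.

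\begin{defn}
A point of a plane curve has type $A_k$ if the curve is given by $y^2=x^{k+1}$ in formal coordinates. It is an \emph{ordinary $m$-fold point} if it has multiplicity $m$ and $m$ distinct tangents. These types have codimension $k$ and $\binom{m+1}{2}-2$ respectively. A point of a hypersurface in $\PP^n$ is a node, of type $A_1$ and codimension $1$, if it is a double point with nondegenerate tangent cone. When $p=2$ we consider only ordinary points of plane curves.
\end{defn}

Let $\alpha$ be a finite collection of such types and $c(\alpha)$ the sum of their codimensions. We denote by $\Num_\kk(\alpha,d)$ the number of hypersurfaces of degree $d$ with singularities $\alpha$ in a general linear system of dimension $c(\alpha)$. They are counted \emph{with multiplicity}, so that nothing is lost through inseparability; the precise definition is \eqref{defN}. For large $d$, the number $\Num_\C(\alpha,d)$ is the value of the universal polynomial.

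\begin{mthm}
In each of the following cases,
\[
\Num_\kk(\alpha,d)<\Num_\C(\alpha,d)\qquad\text{for all sufficiently large } d.
\]
\begin{enumerate}
\item[\textup{(i)}] \textup{Nodes and cusps.} Here $p\geq5$ and $\alpha=A_1^\delta A_2^\kappa$, for all $\delta\geq\delta_0(p)$ and $\kappa\geq\kappa_0(p)$.
\item[\textup{(ii)}] \textup{Nodes and one further singular point.} Here $p\geq5$ and $\alpha=A_1^\delta A_k$, where $\delta\geq0$ is arbitrary and $\frac9{10}q\leq k<q$ for some power $q\geq17$ of $p$.
\item[\textup{(iii)}] \textup{Ordinary multiple points.} Here $p$ is any prime and $\alpha$ is an explicit collection of ordinary multiple points with $c(\alpha)\leq(6\log_2p+4)^2$.
\item[\textup{(iv)}] \textup{Nodal hypersurfaces.} Here $p\geq5$, the ambient space is $\PP^{2p-2}$, and $\alpha=A_1^\delta$ with $\delta>\binom{2p-1}{p-1}$.
\end{enumerate}
In \textup{(i)--(iii)} the ambient space is $\PP^2$.
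\end{mthm}

Let $W$ be the ring of Witt vectors of $\kk$. The proof shows where the missing solutions go.

\begin{cor}\label{cor}
In these cases, for large $d$, the closure over $W$ of the stratum of hypersurfaces with singularities $\alpha$ has a reducible special fibre. In particular, it is not the image of any smooth proper $W$-scheme with geometrically connected fibres.
\end{cor}

\begin{rem}
By B\'ezout's theorem, the number of curves through general points, counted with multiplicity, is at most $\Num_\kk(\alpha,d)$. So it too is smaller than over $\C$. Part (ii) concerns the families $A_k$ and $A_1A_k$ of \cite{BM1}. By the prime number theorem, it applies to every large $k$ with some prime $p>k+1$. Part (iii) shows that the bad primes cannot be bounded by a polynomial in the codimension.
\end{rem}

\begin{rem}
For fixed $\alpha$ and $d$, equality holds for all but finitely many $p$, so $\alpha$ must grow with $p$. We do not compute the difference between the two counts, and we do not decide the case of nodal surfaces in $\PP^3$. The smallest codimension reached by the theorem is $16$. This is beyond the tables of \cite{Ka,KP,BM1,BM2}, which are statements in characteristic zero.
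\end{rem}

Nodal plane curves behave differently. Christ, He and Tyomkin \cite{CHT} proved that the Severi varieties of $\PP^2$ are irreducible, with nodal general member, in every characteristic. This excludes extra components as in Corollary \ref{cor} when $d$ is large. Dependence on a small characteristic is classical for tangency problems \cite{Vai}.

The closest earlier work is that of Vakil \cite{Vak}, who used branch curves of surfaces to produce nodal-cuspidal curves that do not lift to characteristic zero. Such curves have small degree relative to their singularities, and their existence alone does not affect the counts in large degree. For that one needs a rigidity property, which we obtain by passing to the dual of a suitable branch curve. Our obstructions to lifting are borrowed from Serre \cite{Se}, the Davenport--Stothers inequality \cite{St}, von Staudt's constructions and Varchenko \cite{Var}. Shrinking an affine hypersurface onto its asymptotic cone is the construction behind Pinkham's deformations of negative weight \cite{Pi}.

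\section{Overview}\label{overview}

The main tool is Krull's principal ideal theorem. Over $W$, the locus where the singular points collide is a divisor in a suitable parameter space. If a component of this divisor has no point of characteristic zero, then it is a whole component of the special fibre. We proceed in three steps.

\begin{step}
The degree of a flat family is constant. We deduce that $\Num_\kk\leq\Num_\C$, with strict inequality as soon as the closure of the stratum acquires an extra component modulo $p$ (Lemma \ref{degree}).
\end{step}

\begin{step}
We describe a source of extra components. Give the variables $x_1,\dots,x_n$ positive integer weights $w_1,\dots,w_n$, and write $F_j$ for the part of weight $j$ of a polynomial $F$. Let $U$ be the group of substitutions
\[
x_i\longmapsto x_i+(\text{terms of weight less than }w_i).
\]
It is an affine space, whose dimension we call $u$. If all weights are $1$, it is the group of translations. Let $\cS$ be the $W$-scheme of pairs $(G,Q)$, where $G$ is a polynomial of weighted degree at most $e$ and $Q$ is a tuple of distinct points at which $G$ has the types $\alpha$. Here, for $k\geq2$, a point of type $A_l$ with $l\geq k$ is allowed in place of $A_k$; see section \ref{notation}.

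\begin{defn}\label{model}
A point $(F,P)\in\cS(\kk)$ is a \emph{model} for $\alpha$ if it has the following properties.
\begin{enumerate}
\item[(M1)] We have $e>\mu\max_iw_i$, where $\mu$ is the largest multiplicity in $\alpha$. The identity is the only $\tau\in U(\kk)$ for which $F_e\circ\tau$ has no terms of weight less than $e$.
\item[(M2)] The point $(F,P)$ does not lift to $\cS(\Lambda)$ for any discrete valuation ring $\Lambda$ that is a finite extension of $W$.
\item[(M3)] The subscheme $\{G_e=F_e\}$ of $\cS_\kk$ has dimension at most $u+1$ at $(F,P)$.
\end{enumerate}
\end{defn}

The group $U$ and the weighted rescalings account for $u+1$ parameters. Thus (M3) says that $F$ is rigid once its behaviour at infinity is fixed.

\begin{thm}[cf.\ section \ref{closure}]\label{criterion}
Suppose that $\alpha$ has a model over $\kk$. Let $\beta$ be any collection of double points, possibly empty. Then for large $d$ the closure of the stratum $\alpha\beta$ has a reducible special fibre, and $\Num_\kk(\alpha\beta,d)<\Num_\C(\alpha\beta,d)$.
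\end{thm}
\end{step}

\begin{step}
We construct a model for each part of the Main Theorem. The additional nodes and cusps in its statement are supplied by $\beta$.
\end{step}

\begin{eg}\label{ex}
In characteristic $23$, the cubic in $y$
\[
F=y^3-3(1-x)y+2(1-x)^{13}
\]
has discriminant proportional to $(1-x)^3x^{23}$. So the curve $F=0$ has an $A_{22}$ point. In characteristic zero, the Davenport--Stothers inequality forbids even an $A_{21}$ point on a reduced curve with this Newton polygon. We shall see that $F$ is a model for $A_{21}$. The resulting extra component is the closure of the family of curves with a singularity of type $E_{24}$, that is, with principal part $y^3+x^{13}$. Some of the complex $A_{21}$ curves therefore reduce modulo $23$ to curves with a triple point.
\end{eg}

The four models are listed in section \ref{models}. Section \ref{notation} fixes the definitions and section \ref{transversality} contains the general position statements. Theorem \ref{criterion} is proved in section \ref{closure}, and the models are verified in section \ref{verification}.

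\section{The models}\label{models}

Models I, III and IV are projective hypersurfaces. For these, all weights are $1$, the number $e$ is the degree, and $F$ is the equation in the complement of a general hyperplane. All singular points are marked.

\medskip\noindent\textbf{Model I} ($p\geq5$). Let $N$ be a nilpotent Jordan block of size $4$. The additive group $\Gamma=\mathbb F_{p^4}\cong(\Z/p)^4$ acts on $\PP^3_\kk$ by
\[
t\longmapsto 1+tN+\tfrac12t^2N^2+\tfrac16t^3N^3 .
\]
The action is free outside one fixed point $o$. Put $Z=\PP^3/\Gamma$, and choose a multiple $b$ of $p$ such that $\OO(b)$ descends to a very ample line bundle $A$ on $Z$. For large $a$, let
\[
Y\subset\PP^2\times Z
\]
be the surface cut out by three general sections of $(\OO(1)\boxtimes A)^{\otimes a}$. Let $B$ be the branch curve of the projection $\pi:Y\to\PP^2$. The model is the \emph{dual curve} $C$ of $B$. It has only nodes and cusps, by Proposition \ref{cover}, and we call their numbers $\delta_0(p)$ and $\kappa_0(p)$.

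\medskip\noindent\textbf{Model II} ($p\geq5$). Let $q$ and $k$ be as in part (ii), and put $m=(q+3)/2$. Give $x$ weight $3$ and $y$ weight $m$, and let $e=3m$. The model for $A_k$ is
\begin{equation}\label{modelII}
F=y^3-3(1-x)y+2(1-x)^m,\qquad P=(0,1).
\end{equation}

\medskip\noindent\textbf{Model III} (any $p$). The binary expansion of $p$ gives integers $1=a_0<a_1<\dots<a_l=p$ with $l\leq2\log_2p$, such that each $a_i$ with $i>0$ is a sum of two earlier terms, possibly equal. Put $S=\{0,a_0,\dots,a_{l-1}\}\subset\mathbb F_p$. The model is the union of the $e=3l+4$ lines
\begin{equation}\label{modelIII}
z=0,\qquad x=sz,\qquad y=sz,\qquad x+y=sz\qquad(s\in S).
\end{equation}

\medskip\noindent\textbf{Model IV} ($p\geq5$). The model is the Segre cubic
\begin{equation}\label{modelIV}
s_1^3+\dots+s_{2p}^3=0\qquad\text{in}\qquad\PP^{2p-2}=\{s_1+\dots+s_{2p}=0\}.
\end{equation}

\begin{thm}[cf.\ section \ref{verification}]\label{aremodels}
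Each of these is a model in the sense of Definition \ref{model}.
\end{thm}

\section{Definitions and notation}\label{notation}

\subsection{The jet conditions}

Fix a jet order that is large compared with the types under consideration. To each type $T$ we attach a reduced, locally closed subscheme $\Sigma_T$ of the space of jets at the origin over $W$.

For a node or an ordinary multiple point, $\Sigma_T$ consists of the jets of that type. For $A_k$ with $k\geq2$, it consists of the jets of multiplicity exactly two and type $A_l$ with $k\leq l\leq\infty$. Explicitly, make a linear change of coordinates so that the coefficient of $y^2$ is invertible, and solve $f_y(x,\gamma(x))=0$ for $\gamma$. The condition on a singular jet $f$ is then
\begin{equation}\label{crit}
f(x,\gamma(x))\equiv0\pmod{x^{k+1}}.
\end{equation}
Each $\Sigma_T$ is invariant under changes of coordinates and multiplication by units. In the definitions of $\cS$ and of the spaces below, ``$f$ has type $T$ at $Q$'' means that the jet of $f$ at $Q$ lies in $\Sigma_T$.

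\subsection{The spaces involved}

Let $V$ be the affine space over $W$ of polynomials of degree at most $d$ in $n$ variables, and let $M$ be its relative dimension. For $\alpha=(T_1,\dots,T_r)$ put
\[
\I=\{(Q_1,\dots,Q_r,f)\in(\mathbb A^n)^r\times V:\ \text{the $Q_i$ are distinct and $f$ has type $T_i$ at $Q_i$}\}.
\]
Let $\PP\I$ be its image in $(\PP^n)^r\times\PP(V)$, and $\ov{\PP\I}$ the closure of that image. The projection $\cV\subset\PP(V)$ of $\ov{\PP\I}$ is the closure of the stratum over $W$. If $h$ is the hyperplane class of $\PP(V)$, we define
\begin{equation}\label{defN}
\Num_\kk(\alpha,d)=\frac1{|\mathrm{Aut}\,\alpha|}\int_{\ov{\PP\I_\kk}}h^{M-1-c(\alpha)} .
\end{equation}
Here the closure is taken \emph{after} passing to $\kk$, and $\mathrm{Aut}\,\alpha$ is the group permuting equal types. The integral is the length of the part of $\PP\I_\kk$ lying over a general linear subspace of dimension $c(\alpha)$. The same formula over any field of characteristic zero gives $\Num_\C(\alpha,d)$.

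\section{Transversality}\label{transversality}

\begin{lmm}\label{smooth}
For large $d$, the scheme $\I$ is smooth over $W$, with geometrically irreducible fibres of dimension $M-c(\alpha)$. A general point of either fibre gives a projective hypersurface with exactly the singularities $\alpha$.
\end{lmm}

\begin{proof}
For nodes and ordinary points, $\Sigma_T$ is open in a linear space. For $A_k$, the series $\gamma$ does not involve the coefficients of the pure powers of $x$. Hence \eqref{crit} expresses the coefficients of $x^2,\dots,x^k$ in terms of the others. So each $\Sigma_T$ is smooth, with geometrically irreducible fibres of codimension $n+c(T)$, and its general jet has type exactly $T$.

For large $d$, the jets of a form of degree $d$ at any $r+1$ distinct points of $\PP^n$ are independent. This proves the first claim. A further singular point imposes $n+1$ conditions and depends on $n$ parameters, which proves the second.
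\end{proof}

We next study the surface $Y$ of Model I. Let $Y'\subset\PP^2\times\PP^3$ be its preimage, a complete intersection of three divisors of bidegree $(a,ab)$. The inverse of an ample line bundle on $\PP^2\times\PP^3$ has cohomology only in degree $5$. The Koszul complex therefore gives
\begin{equation}\label{koszul}
H^\nu(Y',\OO(i,j))=H^\nu(\PP^2\times\PP^3,\OO(i,j))\qquad\text{for }\nu\leq1,\ i<a,\ j<ab .
\end{equation}

\begin{prp}\label{cover}
The surface $Y$ is smooth, $Y'\to Y$ is \'etale, and $\pi$ is finite. The ramification curve $R$ of $\pi$ is smooth and connected, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] At each point of $R$, the map $\pi$ is a fold or a Whitney cusp.
\item[\textup{(2)}] The map $R\to B$ is birational. The curve $B$ has only nodes and cusps, and its cusps are the images of the Whitney cusps.
\item[\textup{(3)}] The Gauss map $R\to C$ is birational, and $C$ has only nodes and cusps. The Gauss map of $C$ is $\pi|_R$.
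\item[\textup{(4)}] We have $h^0(R,\pi^*\OO(1))\leq3$.
\end{enumerate}
\end{prp}

\begin{proof}
Three general sections have no common zero on $\PP^2\times\{o\}$, so $Y'\to Y$ is \'etale. For large $a$, the $3$-jets of the equations at any three points of $\PP^2\times(Z\setminus o)$ are independent. Hence a condition on the jets of $Y$ at $j\leq3$ distinct points is avoided if its codimension exceeds $2j$, and holds finitely often if its codimension is $2j$. Only such dimension counts will be used.

A singular point of $Y$ is a condition of codimension $3$, and $d\pi=0$ is one of codimension $4$. Both are avoided. At any point we can thus write
\[
\pi(x,v)=(x,g(x,v)),
\]
using affine coordinates on $\PP^2$ and a local coordinate $v$ on $Z$. The $3$-jet of $g$ is arbitrary, and $R$ is given by $g_v=0$. Since $p\geq5$, each of the conditions
\[
g_v=g_{vv}=g_{xv}=0,\qquad g_v=g_{vv}=g_{vvv}=0
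\]
has codimension $3$. So $R$ is smooth and $\pi$ is finite. Each point of $R$ is a fold, where $g_{vv}\neq0$, or one of finitely many Whitney cusps, where $g_{vv}=0$ and $g_{xv}g_{vvv}\neq0$.

At a fold, the branch of $B$ is a graph $y=\eta(x)$. Adding a function of $x$ to $g$ adds it to $\eta$. Therefore $\eta''=0$ at only finitely many points of $R$, and $\eta'''\neq0$ there. It follows that each branch of $B$ has leading terms $(t,t^2)$, $(t,t^3)$ or $(t^2,t^3)$ in suitable affine coordinates. We call the finitely many points of the last two kinds \emph{special}. As $p\geq5$, the dual branches have leading terms $(t,t^2)$, $(t^2,t^3)$ and $(t,t^3)$ respectively.

Each point of $R$ determines a flag in $\PP^2$, consisting of its image and the tangent line of its branch. The group $\mathrm{GL}_3$ acts separately on the jets at different points, and is transitive on flags. So equality of the points, of the lines, or of the whole flags at two points of $R$ imposes $2$, $2$ or $3$ conditions. Consequently:
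\begin{itemize}
\item only finitely many pairs of points of $R$ share a point or a line, and no pair shares both;
\item no three points of $R$ share a point or a line;
\item a special point shares neither with any other point of $R$.
\end{itemize}
This gives birationality, and the stated singularities of $B$ and $C$. Let $\psi(t)$ and $\phi(t)$ be vectors representing the point and the line. Then $\phi\cdot\psi=\phi\cdot\psi'=0$, and hence $\phi'\cdot\psi=0$. Since $\phi$ is generically an immersion, $\psi$ is its Gauss map.

Finally, the preimage $R'\subset Y'$ of $R$ is a divisor in the class $\OO(3a,3ab-4)$. By \eqref{koszul}, the groups $H^0$ and $H^1$ of $\OO_{Y'}(-R')$ and of $\OO_{Y'}(1,0)(-R')$ vanish. Therefore $h^0(R',\OO)=1$ and $h^0(R',\OO(1,0))=3$. This proves connectedness and (4).
\end{proof}

\section{Closure and its contribution to the degree}\label{closure}

We call the closure of the image of $\PP\I_\kk$ the \emph{main component} of $\cV_\kk$.

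\begin{lmm}\label{degree}
For large $d$ we have $\Num_\kk(\alpha,d)\leq\Num_\C(\alpha,d)$. The inequality is strict if $\cV_\kk$ has a component other than the main one.
\end{lmm}

\begin{proof}
The schemes $\ov{\PP\I}$ and $\cV$ are integral, flat and projective over $W$. Their special fibres have pure dimension $M-1-c(\alpha)$. By flatness, the degree of $h^{M-1-c(\alpha)}$ is the same on the two fibres of $\ov{\PP\I}$ \cite[\S20.3]{Fu}.

The cycle of the special fibre is $[\ov{\PP\I_\kk}]$ plus an effective cycle. Since $h$ is nef, every component contributes a nonnegative amount. A further component of $\cV_\kk$ is the generically finite image of a further component upstairs, and that contributes a positive amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $(F,P)$ be a model for $\alpha$. In this proof $\I$ and $\cV$ refer to the collection $\alpha\beta$, and $c=c(\alpha\beta)$. Write $t\cdot x=(t^{w_1}x_1,\dots,t^{w_n}x_n)$.

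\smallskip\emph{A space of collisions.} Consider tuples $(t,\tau,f,G,Q,Q')$, where $t\in\mathbb A^1$, $\tau\in U$, $f\in V$, and $G$ is a polynomial with
\begin{equation}\label{rees}
(f\circ\tau)_j=t^{e-j}G_j\quad(j<e),\qquad G_j=t^{j-e}(f\circ\tau)_j\quad(j\geq e).
\end{equation}
We require that $G$ have the types $\alpha$ at the distinct points $Q$, that $f$ have the types $\beta$ at the distinct points $Q'$, and that $\tau(t\cdot Q)$ be disjoint from $Q'$. These tuples form a scheme of finite type over $W$.

Where $t$ is invertible, \eqref{rees} says that $G(x)=t^{-e}f(\tau(t\cdot x))$. So the open set $t\neq0$ is isomorphic to $\mathbb G_m\times U\times\I$. Let $\X$ be its closure. By Lemma \ref{smooth}, $\X$ is integral and flat over $W$, of relative dimension
\[
\rho=1+u+M-c .
\]
The coordinate $f$ maps $\X$ into the affine cone over $\cV$. On the locus $t=0$, the polynomial $G$ has weighted degree at most $e$, so $(G,Q)$ is a point of $\cS$.

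\smallskip\emph{The model gives a point of $\X$.} Choose points $P'$ at which $F_e\neq0$. Choose a polynomial $\varphi$ over $\kk$ with $\varphi(0)=1$ that has singularities exactly of the types $\beta$ at $P'$. Take $d\geq\deg F+\deg\varphi$, and put
\[
\tau=\mathrm{id},\qquad f=\varphi\sum_jt^{e-j}F_j,\qquad G(x)=F(x)\varphi(t\cdot x),\qquad Q=P,\qquad Q'=P'.
\]
For $t$ near $0$ in $\mathbb A^1_\kk$, this tuple satisfies all the requirements. Its value $z$ at $t=0$ therefore lies in $\X$. At $z$ we have $f=F_e\varphi$ and $G=F$.

\smallskip\emph{A vertical divisor.} Let $E$ be an irreducible component of $\X\cap\{t=0\}$ through $z$. Suppose that $E$ had a point of characteristic zero. Then $E$ would be flat over $W$, and $z$ would lift to a point of $E$ over a finite extension $\Lambda$ of $W$. Its image in $\cS(\Lambda)$ would contradict (M2). So $E$ is a variety over $\kk$. The local ring of $\X$ at $z$ has dimension $\rho+1$, and Krull's theorem gives
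\[
\dim E=\rho .
\]

\smallskip\emph{The image of the divisor.} Consider the fibre of $f:E\to V_\kk$ through $z$, in a neighbourhood of $z$. By \eqref{rees}, the polynomial $(F_e\varphi)\circ\tau$ has no terms of weight less than $e$. Since $\varphi(\tau(0))\neq0$ near $z$, the same is true of $F_e\circ\tau$. So $\tau=\mathrm{id}$ by (M1), and then $G_e=F_e$. Also $Q'=P'$, since these are isolated singular points of $F_e\varphi$. By (M3), the fibre has dimension at most $u+1$ at $z$. Hence
\[
\dim f(E)\geq\rho-(u+1)=M-c .
\]
This is the dimension of the cone over $\cV_\kk$. The closure of $f(E)$ is therefore the cone over a component of $\cV_\kk$.

At every point of $E$, the polynomial $f\circ\tau$ has no terms of weight less than $e$. By (M1), $f$ has multiplicity greater than $\mu$ at $\tau(0)$. A general member of the main component has no such point, by Lemma \ref{smooth}. So we have found a second component, and Lemma \ref{degree} finishes the proof.
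\end{proof}

\section{Verification of the models}\label{verification}

We now prove Theorem \ref{aremodels}. In Models I, III and IV, the form $F_e$ defines the cone over a smooth hyperplane section. The origin is its only point of multiplicity $e$, which gives the second half of (M1). The first half, $e>\mu$, is clear for III and IV. For I it follows from (M2), since a conic lifts.

\subsection{Nodes and cusps}

Let $\phi:R\to C$ be the normalization and $\psi=\pi|_R$ its Gauss map.

\medskip\noindent\textbf{Proof of (M3).} A tangent vector to $\{G_e=F_e\}$ consists of a polynomial $g$ of degree at most $e-1$ and displacements $v_i$ of the marked points. The jet of $g+\partial_{v_i}F$ at $P_i$ must be tangent to $\Sigma_{A_1}$ or $\Sigma_{A_2}$.

At a node, this tangent space is the square of the maximal ideal. At a cusp $y^2=x^3$, it is the ideal $(y^2,xy,x^3)$. In both cases, since $p\geq5$, it follows that $g$ lies in the ideal $(F,F_x,F_y)$ at $P_i$ and that $g$ determines $v_i$.

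Regard $g$ as a form of degree $e-1$. Then $\phi^*g$ is a section of the subsheaf of $\phi^*\OO(e-1)$ generated by the three partial derivatives of the homogeneous equation of $C$. These derivatives define the Gauss map, so the subsheaf is isomorphic to $\psi^*\OO(1)$. The map $g\mapsto\phi^*g$ is injective, because $C$ is irreducible of degree $e$. By Proposition \ref{cover}(4), the tangent space has dimension at most $3=u+1$. \qed

\medskip\noindent\textbf{Proof of (M2).} Suppose that $C$ lifts, with its nodes and cusps, to a curve $\mathcal C$ over $\Lambda$. We lift $B$, then $Y$, and reach a contradiction.

\smallskip\emph{Lifting $B$.} Since $6$ is invertible, $\mathcal C$ has the formal equation $xy=0$ or $y^2=x^3$ along each marked section. Elsewhere it is smooth over $\Lambda$. Blowing up the sections gives a smooth curve $\mathcal R$ over $\Lambda$, and a lift of $\phi$. At a cusp we have $d\phi=t\,(2,3t)\,dt$ in formal coordinates. So the Gauss map extends to a morphism $\mathcal R\to\PP^2_\Lambda$, which lifts $\psi$. We keep the names $\phi$ and $\psi$.

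The identities $\phi\cdot\psi=\phi'\cdot\psi=0$ give $\phi\cdot\psi'=0$ over $\Lambda$. Thus $d\psi$ takes values in a line subbundle of $\psi^*T\PP^2$, and is given locally by a single function. At a cusp of $B$, this function has a simple zero on the special fibre. By Hensel's lemma it vanishes along a section $t=0$. So the completed local ring of $\PP^2_\Lambda$ maps onto $\Lambda[[t^2,t^3]]$ there.

At a node of $B$, the map $\psi$ consists of two transverse immersions. Over the smooth points of $B$ it is a closed immersion. Its image $\mathcal B$ is therefore a relative divisor lifting $B$. In formal coordinates it has the equation $x=0$, $xy=0$ or $4x^3+27y^2=0$.

At a cusp, these coordinates can be chosen to lift those of Lemma \ref{whitney}. Indeed, choose $t$ to lift the parameter $v$ of that lemma. Then lift $x$ and $y$ to functions whose pullbacks are $-3t^2$ and $-2t^3$. This is possible because $\Lambda[[t^2,t^3]]$ is a flat quotient of the local ring.

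\smallskip\emph{Lifting $Y$.} Let $\Lambda_\nu$ be an Artinian quotient of $\Lambda$, and let $j$ be the inclusion of $\PP^2\setminus\mathrm{Sing}\,B$ in $\PP^2$. By Lemma \ref{kummer}, the algebra $j^*\pi_*\OO_Y$ has a unique lift $\mathcal A_\nu$ over $\Lambda_\nu$ that is simply branched along $\mathcal B$.

Over the completed local ring at a singular point of $B$, there is an explicit lift of the cover. It consists of trivial sheets, together with the two covers $v^2=x$ and $v^2=y$ at a node, or the cover $v^3+xv=y$ at a cusp. By uniqueness it agrees with $\mathcal A_\nu$ on the punctured spectrum. It is free over a local ring of depth $2$, so it equals the direct image of its restriction to the punctured spectrum.

Direct image commutes with flat base change. Hence $j_*\mathcal A_\nu$ is a locally free algebra lifting $\pi_*\OO_Y$. These lifts are compatible as $\nu$ varies. We obtain a smooth formal lift of $Y$ over $\Lambda$, with a map to $\PP^2$.

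\smallskip\emph{The contradiction.} This step follows Serre \cite{Se}. The \'etale cover $Y'\to Y$ lifts, together with its $\Gamma$-action. The bundles $\OO(1,0)$ and $\omega_{Y'}=\OO(3a-3,3ab-4)$ lift, and so $\OO(0,3ab-4)$ lifts.

By \eqref{koszul} we have $H^1(Y',\OO)=0$, so lifts of line bundles are unique up to isomorphism. At each order, the obstruction in $H^2(Y',\OO)$ to lifting $\OO(0,1)$ is therefore killed by $3ab-4$. This integer is prime to $p$, since $p$ divides $b$. So $\OO(0,1)$ has a unique lift $\mathcal L$, and $\Gamma$ preserves its isomorphism class.

Again by \eqref{koszul}, $h^0(Y',\OO(0,1))=4$ and $H^1(Y',\OO(0,1))=0$. So $H^0(\mathcal L)$ is free of rank $4$ over $\Lambda$. We obtain a homomorphism $\Gamma\to\mathrm{PGL}_4(\Lambda)$ lifting the given injection.

But $\mathrm{PGL}_4$ of an algebraically closed field of characteristic zero contains no copy of $(\Z/p)^4$. Indeed, as $p$ is odd, such a subgroup would lift to $\mathrm{SL}_4$. It could then be diagonalized, and would lie in a torus of rank $3$. \qed

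\subsection{One singular point}

Put $v=1-x$. The critical value of \eqref{modelII} along the branch $y=\sqrt v$ is $2v^{3/2}(v^{q/2}-1)$. Since $v^q=1-x^q$, it vanishes to order exactly $q$. So $P$ has type $A_{q-1}$, and $(F,P)$ is a point of $\cS$ for $\alpha=A_k$.

The group $U$ consists of the substitutions $x\mapsto x+c$, $y\mapsto y+\gamma(x)$ with $\deg\gamma<m/3$. Thus $u=1+\lceil m/3\rceil$. The top form is $F_e=y^3\pm2x^m$. If $F_e\circ\tau$ has no terms of lower weight, its coefficient of $y^2$ shows that $\gamma=0$, and then its constant term shows that $c=0$. Also $e=3m>2m$. This proves (M1).

Take a point of $\cS$ near $(F,P)$, over a field of either characteristic. After dividing by a constant and completing the cube, its polynomial is
\[
y^3+a(x)y+b(x),\qquad\deg a\leq2m/3,\quad\deg b\leq m .
\]
Let $x_0$ be the abscissa of the marked point. Then $a(x_0)b(x_0)\neq0$. By \eqref{crit}, the discriminant $\Delta=4a^3+27b^2$ vanishes at $x_0$ to order at least $k+1$. The identity
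\[
a\Delta'-3a'\Delta=-27\,b\,(3a'b-2ab')
\]
shows that $3a'b-2ab'$ vanishes there to order at least $k$. Its degree is at most
\[
\tfrac53m-1=\tfrac16(5q+9)<k .
\]
The last inequality follows from $k\geq\frac9{10}q$ when $q\geq23$. It also holds in the remaining cases $(q,k)=(17,16)$ and $(19,18)$. Hence $3a'b-2ab'=0$, that is,
\begin{equation}\label{Jzero}
J'=0,\qquad\text{where }J=a^3/b^2 .
\end{equation}

\medskip\noindent\textbf{Proof of (M2).} In characteristic zero, \eqref{Jzero} makes $J$ constant. Its value is $J(x_0)=-27/4$, so $\Delta=0$. But the discriminant of a lift of $F$ reduces to $-108v^3x^q\neq0$. \qed

\medskip\noindent\textbf{Proof of (M3).} Now work over $\kk$, with the top form fixed. Completing the cube accounts for $\lceil m/3\rceil=u-1$ parameters. We have $\deg a<2m/3$, and $b$ has degree $m$ and a fixed leading coefficient. It suffices to show that $(a,b,x_0)$ depends on at most two parameters.

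At the model, $\gcd(a^3,b^2)$ has degree $3$. Nearby its degree is at most $3$, so $q\leq\deg J\leq q+3$. By \eqref{Jzero}, $p$ divides $\deg J$. Thus $\deg J=q$ and the gcd has degree exactly $3$. Each common zero of $a$ and $b$ contributes at least $2$ to this degree. So there is only one, say $x_1$, and it is a simple zero of $a$ and a multiple zero of $b$. Put $\ell=x-x_1$.

Write $J=J_1^{\,q_0}$, where $q_0$ is a power of $p$ and $J_1$ is separable, of degree $q_1=q/q_0$. The finite zeros of $J$ have orders divisible by $3$. Its poles have even order, except for the pole at $x_1$, and $J$ vanishes at infinity. As $q_0$ is prime to $6$, it follows that
\[
J_1=\frac{a_1^3}{\ell\,b_1^2},\qquad\deg a_1\leq\frac{q_1-1}3,\qquad\deg b_1=\frac{q_1-1}2 .
\]
Then $J_1'=a_1^2\Theta/(\ell^2b_1^3)$, where $\Theta$ is a nonzero polynomial of degree at most $\deg a_1+\deg b_1$. On the other hand, $J_1-J_1(x_0)$ vanishes at $x_0$ to order at least $(k+1)/q_0$. Therefore
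\[
\frac{k+1}{q_0}-1\leq\frac56(q_1-1),\qquad\text{that is,}\qquad k+1\leq\frac{5q+q_0}6 .
\]
If $q_0<q$, then $q_0\leq q/5$, and so $k+1\leq\frac{13}{15}q<\frac9{10}q$. This is false. Hence $q_1=1$ and $J$ is a constant multiple of $\ell^{-q}$.

It follows that $a=\lambda\ell$ and $b=\pm2\ell^m$. The point $x_0$ is the unique solution of $J=-27/4$. So the only parameters are $\lambda$ and $x_1$. \qed

\subsection{Ordinary multiple points}

The singular points of \eqref{modelIII} are ordinary. Their multiplicities $m_i$ satisfy $\sum\binom{m_i}2=\binom e2$. Since $\binom{m+1}2-2\leq2\binom m2$, we have
\[
c(\alpha)\leq e^2\leq(6\log_2p+4)^2 .
\]

\medskip\noindent\textbf{Proof of (M2).} Consider a lift over a complete discrete valuation ring $\Lambda$ with residue field $\kk$, of either characteristic. Its generic fibre is a reduced curve of degree $e$ whose total delta invariant is at least $\binom e2$. It is therefore a union of $e$ lines. After a finite extension of $\Lambda$, these lift the lines \eqref{modelIII}. Each marked section lies on $m_i$ of them, so every concurrence is preserved.

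By a projective transformation, we may assume that the lifts of $z=0$, $x=0$, $y=0$ and $x+y=z$ have these same equations. The concurrences on $z=0$ show that the lifted lines have the form
\[
x=\xi_sz,\qquad y=\eta_sz,\qquad x+y=\zeta_sz\qquad(s\in S),
\]
with $\xi_0=\eta_0=0$ and $\zeta_1=1$. The other concurrences give
\[
\xi_s+\eta_{s'}=\zeta_{s+s'}\qquad\text{whenever }s,\ s',\ s+s'\in S .
\]
Taking $s=0$ or $s'=0$ shows that $\xi_s=\eta_s=\zeta_s$. By induction along the chain, $\zeta_{a_i}=a_i$ in $\Lambda$ for $i<l$. The last step of the chain gives $p=\zeta_0=0$ in $\Lambda$. \qed

\medskip\noindent\textbf{Proof of (M3).} Applied to $\Lambda=\kk[[t]]$, the same argument shows that every arc through $(F,P)$ in $\cS_\kk$ consists of projectively equivalent curves. So each component of $\{G_e=F_e\}$ through $(F,P)$ has a dense subset of polynomials obtained from the homogeneous equation by some $g\in\mathrm{GL}_3$. Such a $g$ takes the line at infinity to a line that cuts the arrangement in a projectively equivalent set of $e$ distinct points.

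A line that meets \eqref{modelIII} in $e$ distinct points has an equation $y=\lambda x+\nu z$. It meets the lines $z=0$, $x=0$, $x=z$, $y=0$ and $x+y=z$ at
\[
\frac xz=\infty,\quad0,\quad1,\quad-\frac\nu\lambda,\quad\frac{1-\nu}{1+\lambda}.
\]
These five labelled points, up to projective equivalence, determine $\lambda$ and $\nu$. So there are finitely many possibilities for the image of the line at infinity. Each has finitely many linear parametrizations that give the form $F_e$. This fixes two columns of $g$ up to finitely many choices, and leaves $3=u+1$ parameters. \qed

\subsection{Nodal hypersurfaces}

Put $n=2p-2$. The singular points of \eqref{modelIV} are the points $s$ with all $s_i=\pm1$ and $\sum s_i=0$ in $\kk$. Each is a node. Indeed, the Hessian is a multiple of the form induced by $\sum s_iv_i^2$ on $s^\perp/\langle s\rangle$, which is nondegenerate.

As an integer, $\sum s_i$ is even, so it is $0$ or $\pm2p$. There are thus $\binom{2p-1}{p-1}$ nodes with equally many signs of each kind, which we call \emph{balanced}, and one more node $(1,\dots,1)$.

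\medskip\noindent\textbf{Proof of (M2).} The generic fibre of a lift would be a cubic in characteristic zero with isolated singularities and at least $\binom{2p-1}{p-1}+1$ singular points. This contradicts Lemma \ref{varchenko}. \qed

\medskip\noindent\textbf{Proof of (M3).} As for Model I, a tangent vector is determined by a quadratic form vanishing at all the nodes. Write it as
\[
g=\sum_{i<j}g_{ij}s_is_j+\sum_ig_{ii}s_i^2,\qquad g_{ji}=g_{ij}.
\]
For distinct $i,j,k,l$, evaluate $g$ at four balanced nodes with $s_i=-s_j=\pm1$ and $s_k=-s_l=\pm1$, the other coordinates being fixed. The alternating sum gives
\[
g_{ik}-g_{il}-g_{jk}+g_{jl}=0 .
\]
Hence $\lambda_i=\frac12(g_{ij}+g_{ik}-g_{jk})$ does not depend on $j$ and $k$, and $g_{ij}=\lambda_i+\lambda_j$. Subtracting $(\sum s_i)(\sum\lambda_is_i)$, which vanishes on our $\PP^n$, we get $g=\sum c_is_i^2$. Vanishing at a node means that $\sum c_i=0$. The tangent space therefore has dimension at most $2p-1=u+1$. \qed

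\medskip\noindent\textbf{Proof of the Main Theorem and Corollary \ref{cor}.} Apply Theorem \ref{criterion} to the four models, taking for $\beta$ the required additional nodes and cusps. This gives the inequalities and the reducibility of $\cV_\kk$. A smooth proper $W$-scheme with geometrically connected fibres has an irreducible special fibre, so it cannot map onto $\cV$. \qed

\appendix

\section{Low degree checks}

In two small cases the extra component can be written down, and its codimension compared with $c(\alpha)$.

\medskip\noindent\textbf{The type $A_{21}$ in characteristic $23$.} Here $m=13$ and $u=6$. The monomials $x^iy^j$ with $3i+13j<39$ number $13+9+5=27$. So the curves for which some $f\circ\tau$ has no terms of weight less than $39$ form an irreducible family of codimension $27-6=21$. This equals $c(A_{21})$. The family is therefore dense in the extra component, and its general member has an $E_{24}$ point, as stated in Example \ref{ex}.

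\medskip\noindent\textbf{Seven triple points in characteristic $2$.} For $p=2$, Model III is the Fano arrangement. So $\alpha$ consists of seven ordinary triple points, and $c(\alpha)=28$. An ordinary sevenfold point has codimension $26$. Its seven tangents have $4$ moduli, while line sections of the Fano arrangement have $2$. The curves whose tangent cone is such a section thus have codimension $26+2=28$, as predicted.

\section{Standard facts about covers and singular points}

\begin{lmm}[Whitney normal forms]\label{whitney}
Let $p\geq5$. In suitable formal coordinates, a fold is the map $(x,v)\mapsto(x,v^2)$ and a Whitney cusp is the map $(x,v)\mapsto(x,v^3+xv)$.
\end{lmm}

\begin{proof}
By Weierstrass preparation, $v$ satisfies a monic equation of degree $2$ or $3$ over the completed local ring of the target. Complete the square or the cube. For a fold, the remaining coefficient is a coordinate, because the source is smooth. For a cusp, the two remaining coefficients form a system of coordinates, because $g_{xv}\neq0$.
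\end{proof}

Let $2$ be invertible, and let $B\subset S$ be a smooth divisor with local equation $f$. A finite cover of $S$ is \emph{simply branched along $B$} if, \'etale locally, it is a disjoint union of copies of $S$ and of the cover $v^2=f$. We use the same term for a flat infinitesimal deformation of $(S,B)$.

\begin{lmm}[cf.\ \cite{GM}]\label{kummer}
A cover simply branched along $B$ extends, uniquely up to unique isomorphism, to a simply branched cover of any flat infinitesimal deformation of $(S,B)$.
\end{lmm}

\begin{proof}
Such covers correspond to finite \'etale covers of the stack of square roots of $B$. Finite \'etale covers are unaffected by nilpotent thickenings.
\end{proof}

\begin{lmm}[Varchenko \cite{Var}]\label{varchenko}
A cubic hypersurface in $\PP^{2m}_\C$ with isolated singularities has at most $\binom{2m}{m-1}+\binom{2m}{m}=\binom{2m+1}m$ singular points.
\end{lmm}

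\end{document}
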